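\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Phase coexistence and instability of bands in a kinetic model for nematic alignment of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The kinetic equation for self-propelled particles which align nematically and reverse their direction frequently is studied in two space dimensions, without moment closure or smallness assumption. Its planar, mirror-symmetric stationary states are shown to obey a comparison principle. As a consequence, for all parameter values, exactly one isotropic gas coexists with exactly one nematic liquid across a monotone interface, and periodic bands satisfying the lever rule exist at every intermediate density. For all but finitely many values of a saturation parameter, the interface is proven to be unstable to long undulations, with an explicit growth rate involving a generalized collision invariant. All wide bands are then linearly and nonlinearly unstable, at a rate which does not deteriorate with their size. The bands and their instability persist at large finite reversal frequency.
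\end{abstract}

\section{Introduction}

Elongated bodies which move by themselves on a surface tend to become parallel when they meet, whichever way their heads point. Myxobacteria, which also reverse their motion repeatedly, organize in this way into dense streams \cite{Thutupalli}. Particle simulations reproduce such structures with no attraction between the agents \cite{CGM,Ginelli,Ngo}. Nematic order first appears in dense ordered bands surrounded by a dilute disordered gas. In large domains these bands bend and break, and the system does not settle. The physical picture of the transition therefore rests on two assertions: it is a liquid-gas phase separation with well-defined coexisting densities, and the phase-separated states are unstable. See \cite{Bronzo} for a recent account.

Both assertions have been examined analytically for truncated models, in which only the first angular moments of the distribution are kept. There the band profile solves an ordinary differential equation and is explicit \cite{Peshkov,Bertin}. Its instability was found by Ngo et al.\ \cite{Ngo} and studied further in \cite{Grossmann}, by perturbative and numerical methods. For kinetic equations of the type considered here, bands and their instabilities were computed numerically by Shi, Chat\'e and Ma \cite{Shi} and by Cai et al.\ \cite{Cai}. The latter work also shows that the usual truncation can miss instabilities of the kinetic equation. Indeed, the order parameter in a band is in general not small.

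On the mathematical side, Degond, Manhart and Yu \cite{DMY} formally derived a continuum model for nematic alignment by means of the generalized collision invariants of \cite{DM}; see also \cite{DMA}. They left phase transitions and the regime of fast reversals for future study. Rigorous results on related kinetic models concern spatially homogeneous phase transitions \cite{DFL}, the stability of constant states \cite{BF}, and smooth hydrodynamic limits \cite{JXZ}. We know of no proof of either assertion above for a kinetic model of nematic alignment. The main obstacle is that no free energy is available, so that no Maxwell construction selects the coexisting densities.

In this paper both assertions are proven for a kinetic equation with frequent reversals. The key observation is that a weighted angular primitive of a planar stationary state satisfies a comparison principle. This yields existence and uniqueness of the gas-liquid interface (Theorem \ref{th:front}) and a description of the bands in large domains (Theorem \ref{th:bands}). We then compute the growth rate of long undulations of the interface and prove that it is positive (Theorem \ref{th:inst}). It follows that all wide bands are unstable (Theorem \ref{th:bandinst}). The instability results require a nondegeneracy condition, which we verify for every anisotropy and all but finitely many values of the remaining parameter.

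Several tools are borrowed. Primitives are used to obtain comparison principles in radial chemotaxis \cite{JL}. The construction of fronts on finite domains and the sliding method follow \cite{BN}. The splitting of eigenfunctions into a core and a far field follows \cite{PS}. The constancy of the pressure is known for the truncated models \cite{Peshkov,Bertin}, and the role of anchoring in the bending of bands was pointed out for a phenomenological model in \cite{Maryshev}.

The paper is organized as follows. Section \ref{sec:model} presents the model. Section \ref{sec:Q} treats the equilibria, the generalized collision invariant and the transport coefficients. Phase coexistence is established in Section \ref{sec:coex} and the instability in Section \ref{sec:inst}. Section \ref{sec:rev} returns to finite reversal frequency. The longer proofs are collected in the Appendix (Section \ref{sec:app}).

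\section{Particle and Mean Field Model}\label{sec:model}

\subsection{Particle Model}

Particle $i$ has position $X_i\in\R^2$ and direction $v(\Theta_i)=(\cos\Theta_i,\sin\Theta_i)$. Let $\mathbf S_i=|\mathbf S_i|\,v(2\bar\Theta_i)$ be the suitably scaled sum of $v(2\Theta_j)$ over its neighbors. In appropriate units the motion is
\begin{align*}
dX_i&=\frac{\sqrt{2\alpha}}{\e}\,v(\Theta_i)\,dt+\sqrt{2(1-\alpha)}\,dW^i_t,\\
d\Theta_i&=-\tfrac12\,\kappa(|\mathbf S_i|)\sin2(\Theta_i-\bar\Theta_i)\,dt+\tfrac1{\sqrt2}\,dB^i_t,
\end{align*}
and $\Theta_i$ jumps to $\Theta_i+\pi$ with frequency $1/(2\e^2)$. The anisotropy $\alpha\in(0,1)$ compares self-propulsion with positional noise. The alignment strength is
\[
\kappa(\sigma)=\frac{\sigma}{T(\sigma)},\qquad T(\sigma)=\sqrt{1+\gamma\sigma^2},\qquad\gamma\ge0 .
\]
For $\gamma=0$ this is the additive Maier-Saupe interaction. For $\gamma>0$ it saturates at high density, where only the mean direction matters, as in \cite{DMY}. In contrast with \cite{DMY}, the torque is smooth, the noise is nondegenerate, and alignment vanishes with the local order, so that a disordered phase exists.

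\subsection{Mean Field Model}

We write $(x,y)$ for the position, $\phi=2\theta$, and $\av{\cdot}$ for the average over the angle. The mean field equation with local interactions is
\begin{equation}\label{eq:full}
\partial_tF+\frac{\sqrt{2\alpha}}\e\,v(\theta)\cdot\nabla F=(1-\alpha)\Delta F+Q(F)+\frac{F(\theta+\pi)-F(\theta)}{2\e^2},
\end{equation}
where
\[
Q(F)=\partial_\phi\Big[\partial_\phi F+\frac{S_1\sin\phi-S_2\cos\phi}{T(|\mathbf S|)}F\Big],\qquad
\mathbf S=(S_1,S_2)=\av{F\,v(\phi)} .
\]
The density is $\rho=\av F$. We take (\ref{eq:full}) as our starting point. As $\e\to0$ it formally reduces to an equation for a function $f$ of $\phi\in\R/2\pi\mathbb Z$,
\begin{equation}\label{eq:kin}
\partial_tf=b\,f_{xx}+2\alpha\sin\phi\,f_{xy}+a\,f_{yy}+Q(f),
\end{equation}
with
\[
a=1-\alpha\cos\phi,\qquad b=1+\alpha\cos\phi .
\]
Up to the choice of the interaction, this is the kinetic equation for active nematics of \cite{Shi,Cai}. We study (\ref{eq:kin}) until Section \ref{sec:rev}, where the link with (\ref{eq:full}) is made rigorous for bands.

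\section{Properties of the alignment operator $Q$}\label{sec:Q}

\subsection{Equilibria}

Let $M_q=e^{q\cos\phi}/I_0(q)$ and $c(q)=\av{M_q\cos\phi}=I_1(q)/I_0(q)$. The positive solutions of $Q(f)=0$ are the constants (isotropic states) and the rotations of the nematic states
\[
R(\sigma)M_{\kappa(\sigma)},\qquad R(\sigma)=\frac{\sigma}{c(\kappa(\sigma))},\qquad\sigma\ne0 .
\]
The displayed state has $\mathbf S=(\sigma,0)$. Its \emph{pressure} $\av{af}$ is
\[
\Pi(\sigma)=R(\sigma)-\alpha\sigma .
\]

\begin{lemma}\label{lem:R}
The function $R$ is even and analytic, with $R(0)=2$, $R''>0$, $R\ge2T$ and $R>|\sigma|$. For $q>0$,
\begin{equation}\label{eq:bessel}
c/q<1/2,\qquad 0<c'=1-c^2-c/q\le2(c/q)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\nu(q)=q/c(q)=2+q^2/4+\dots$ is strictly convex \cite{SS}, and $\nu/q\to1$ at infinity. Hence $0<\nu'<1$ for $q>0$. The derivative $c'$ is the variance of $\cos\phi$ under $M_q$, which gives the identity in (\ref{eq:bessel}). It follows that $q\nu'=2\nu-\nu^2+q^2$ and $q\nu'''=2-2\nu'^2-2\nu\nu''$. A zero of $\nu''\ge0$ would force $\nu'=1$, so $\nu''>0$. Moreover $\nu^2c'=\nu-q\nu'$ decreases from the value $2$, which proves (\ref{eq:bessel}). Finally $R=T\nu(\kappa)$, so that $R''=T''(\nu-\kappa\nu')+T\nu''\kappa'^2>0$.
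\end{proof}

Thus $\Pi$ is positive and strictly convex, $\Pi(0)=2$, $\Pi'(0)<0$ and $\Pi(\pm\infty)=\infty$. We denote its minimum point by $\sigma_s>0$, and set $P_s=\Pi(\sigma_s)<2$ and $\rho_s=R(\sigma_s)>2$. On the \emph{spinodal interval} $2<\rho<\rho_s$ the pressure decreases with the density. For $P>P_s$ we let $\sigma_+(P)$ be the root of $\Pi(\sigma)=P$ larger than $\sigma_s$.

\subsection{Generalized Collision Invariant}\label{sub:gci}

Let $f=\rho M_q$ be either a \emph{gas} ($\sigma=q=0$, $\rho<2$) or a \emph{liquid} ($\sigma>\sigma_s$, $q=\kappa(\sigma)$, $\rho=R(\sigma)$). With $H=-M_q^{-1}\partial_\phi(M_q\partial_\phi\,\cdot\,)$, the linearization $\cC=DQ(f)$ is
\begin{equation}\label{eq:C}
\cC h=-f\,H\Big(\frac hf-\kappa'(\sigma)\av{h\cos\phi}\cos\phi-\frac{\av{h\sin\phi}}{T(\sigma)}\sin\phi\Big).
\end{equation}
It is Fredholm of index zero and preserves parity in $\phi$. Its kernel consists of the $h$ for which the argument of $H$ is constant. In the gas, the kernels of $\cC$ and $\cC^*$ are therefore the constants. In the liquid, $\ker\cC$ is spanned by
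\[
e_1=\partial_Pf,\qquad e_2=-\partial_\phi f=q\sin\phi\,f,
\]
where $\partial_P$ is the derivative along the liquid states parametrized by their pressure. Since $\av{f\sin^2\phi}=T(\sigma)$, formula (\ref{eq:C}) shows that $\ker\cC^*$ is spanned by $1$ and by the odd function $\chi$ defined by
\[
H\chi=\text{const}\cdot\sin\phi,\qquad\av{\chi e_2}=1 .
\]
This is the generalized collision invariant of \cite{DM}. By the maximum principle it is positive on $(0,\pi)$.

\subsection{Transport Coefficients}

In the liquid we define
\[
m=\av{e_1},\qquad d=\av{a\chi e_2}\in(0,2),\qquad g=\av{\chi e_1\sin\phi},
\]
and, for $\Lambda\ge0$,
\begin{gather}
A=m(\Lambda+2)-1,\qquad B=\Lambda+2-d,\label{eq:AB}\\
\cD(\xi)=(\xi^2+A)(d\xi^2+B)-4\alpha^2\sigma g\,\xi^2 .\nonumber
\end{gather}
The first inequality below will make the interface unstable. The second one excludes long-wave modes with real growth rate inside the liquid.

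\begin{lemma}\label{lem:coef}
In every liquid state, $md>1$, and $\cD(\xi)>0$ for all $\xi\in\R$ and $\Lambda\ge0$.
\end{lemma}

\begin{proof}
Write $c=c(q)$, $s=c/q=\av{M_q\sin^2\phi}$, $V=c'(q)$ and $\tilde c=\av{\chi e_2\cos\phi}$, so that $d=1-\alpha\tilde c$. We have $H\sin\phi=(1+q\cos\phi)\sin\phi$. The Cauchy-Schwarz inequality in $L^2(M_q)$ gives
\[
1+q\tilde c=\frac{(\sin,\sin)}{(H^{-1}\sin,\sin)}\le\frac{(H\sin,\sin)}{(\sin,\sin)}=\frac{1-s}s .
\]
By (\ref{eq:bessel}) it follows that $c-\tilde c\ge(s-V)/c>0$.

Next, $e_1=f\,[m/\rho+\dot q(\cos\phi-c)]$ with $\dot q=\partial_Pq>0$. The relation $\av{ae_1}=1$ reads $m(1-\alpha c)-1=\alpha\rho\dot qV$. Hence $m>m_0:=1/(1-\alpha c)$, and $md>1$. The same formulas give
\[
\sigma g=s\Big[m-\frac{c-\tilde c}{\alpha V}\big(m(1-\alpha c)-1\big)\Big].
\]
Positivity of $\cD$ means $4\alpha^2\sigma g<(\sqrt{dA}+\sqrt B)^2$. It suffices to take $\Lambda=0$, where this becomes
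\begin{equation}\label{eq:bulk}
2\alpha^2\sigma g<md+1-d+\sqrt{d(2-d)(2m-1)} .
\end{equation}
We regard both sides as functions of $m\ge m_0$. At $m_0$ the inequality is
\[
2\alpha^2s<1-\alpha^2c\tilde c+\sqrt{(1-\alpha^2c^2)(1-\alpha^2\tilde c^2)} .
\]
The right-hand side exceeds $1$ if $\tilde c\le0$, and exceeds $2(1-c^2)$ if $\tilde c>0$. Both numbers are larger than $2s$.

It remains to check that the slope of the left-hand side of (\ref{eq:bulk}) is at most $d$. This is clear if $\tilde c\le0$, since then $d\ge1>2s$. If $\tilde c>0$ the worst case is $\alpha=1$, where we need
\[
(c-\tilde c)\Big(1+\frac{2s(1-c)}V\Big)\ge2s-1+c .
\]
Since $V\le2s^2$, the left-hand side is at least $(s-V)(s+1-c)/(sc)$. We conclude with the identity
\[
(s-V)(s+1-c)-sc(2s-1+c)=(1-c)(2s^2-V)\ge0.\qedhere
\]
\end{proof}

\section{Phase Coexistence}\label{sec:coex}

\subsection{A Comparison Principle}

\begin{definition}
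A planar state is a bounded positive stationary solution of (\ref{eq:kin}) which is independent of $x$ and even in $\phi$.
\end{definition}

For such a state $S_2=0$, and we write $S=S_1$. Where $S>0$, the particles are aligned with the $x$-axis. Averaging the equation gives $\av{af}''=0$. Hence the pressure is a constant $P>0$, and
\[
\rho=P+\alpha S .
\]
The function $G=(\pi P)^{-1}\int_0^\phi af\,d\phi'$ solves, in the strip $\R\times(0,\pi)$,
\begin{equation}\label{eq:G}
\cA_qG:=G_{yy}+\partial_\phi\Big(\frac{G_\phi}a\Big)+q(y)\sin\phi\,\frac{G_\phi}a=0,\qquad G|_{\phi=0}=0,\quad G|_{\phi=\pi}=1,
\end{equation}
with $q=\kappa(S)$. Let $G_q$ denote the bounded solution for a general $q\in L^\infty(\R)$. Since $(\cos\phi/a)'=-\sin\phi/a^2$, an integration by parts gives
\begin{equation}\label{eq:fix}
S=\cT_P(S):=P\,\cS[\kappa(S)],\qquad\cS[q]=-\frac1{1+\alpha}+\int_0^\pi G_q\,\frac{\sin\phi}{a^2}\,d\phi .
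\end{equation}
The next lemma shows that $\cT_P$ is strictly order preserving.

\begin{lemma}\label{lem:S}
Problem (\ref{eq:G}) has a unique bounded solution, and $\partial_\phi G_q>0$. The following holds with constants $C,\eta_0>0$ which are uniform on bounded subsets of $L^\infty(\R)$.

(i) $\cS$ commutes with translations and reflections, $\cS[q]<1/(1-\alpha)$, and $\|\cS[q]\|_{C^{1,1/2}}\le C$.

(ii) $\cS$ is analytic. Its derivative has a continuous kernel with $0<K_q(y,y')\le Ce^{-\eta_0|y-y'|}$. For $j\le3$,
\[
|D^j\cS[q](h,\dots,h)(y)|\le C\sup_{y'}\big(e^{-\eta_0|y-y'|/3}|h(y')|\big)^j .
\]

(iii) If $q_n\to q$ boundedly and almost everywhere, then $\cS[q_n]\to\cS[q]$ and $K_{q_n}\to K_q$ locally uniformly.
\end{lemma}

\begin{proof}
Let $|q|\le N$, and choose $\psi(\phi)\ge1$ with $\psi'=-ae^{(N+1)\phi}$. Then $\cA_q\psi\le-1$, so $\psi e^{\eta y}$ is a strict supersolution for $|\eta|\le\eta_0$. This gives the maximum principle for bounded functions in the strip, unique solvability, and $0<G_q<1$. Together with local $W^{2,p}$ estimates it also shows, for $U$ vanishing on the boundary and $|\eta|\le\eta_0$, that
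\begin{equation}\label{eq:weight}
|\cA_qU|\le e^{\eta|y-y_0|}\quad\Longrightarrow\quad|U|+|\nabla U|\le Ce^{\eta|y-y_0|}.
\end{equation}
Statement (i) follows.

By the same barrier, the solution of $G_t=\cA_qG$ starting from $\phi/\pi$ converges to $G_q$. The function $h=G_\phi/a$ solves $ah_t=ah_{yy}+\partial_\phi(h_\phi+q\sin\phi\,h)$ with Neumann conditions, so it stays nonnegative. Hence $\partial_\phi G_q\ge0$, and the strong maximum principle makes the inequality strict.

The operator $\cA_q$ is affine in $q$, so $G_q$ is analytic in $q$. Its derivatives in the direction $h$ vanish on the boundary and satisfy
\[
-\cA_qG^{(j)}=j\,h\sin\phi\;\partial_\phi G^{(j-1)}/a .
\]
The bounds on $D^j\cS$ follow from (\ref{eq:weight}). For $j=1$ we obtain
\[
K_q(y,y')=\int_0^\pi\Psi^y(y',\phi)\,\sin\phi\,\frac{\partial_\phi G_q(y',\phi)}a\,d\phi ,
\]
where $\Psi^y$ solves the Dirichlet problem $-\cA_q^*\Psi^y=\delta_y\otimes a^{-2}\sin\phi$. This function is positive, and its local $L^1$ norms decay exponentially by duality with (\ref{eq:weight}). The source belongs to $W^{-1,p}$ for every $p$, so local $W^{1,p}$ estimates give the same decay in H\"older norm. This proves (ii). Statement (iii) follows by compactness and uniqueness.
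\end{proof}

Conversely, a bounded solution of (\ref{eq:fix}) gives the planar state $f=\pi PG_\phi/a$, extended evenly in $\phi$. It is smooth by elliptic regularity. The reduction also applies to the linearized equation. A bounded solution $u(y,\phi)$ of that equation which is even in $\phi$ has constant $\av{au}=Pt$, and $h=\av{u\cos\phi}$ solves
\begin{equation}\label{eq:linred}
h-D\cT_P(S)h=tS .
\end{equation}
If $h=0$ and $t=0$, then $u=0$.

On constants, $\cT_P$ acts as $\Phi_P(\sigma)=P\sigma/\Pi(\sigma)$. At a fixed point $\sigma$, its derivative is the convolution with an even positive kernel $J$ of mass
\begin{equation}\label{eq:mass}
|J|=\Phi_P'(\sigma)=\begin{cases}P/2&\text{if }\sigma=0,\\1-\sigma\Pi'(\sigma)/P&\text{if }\Pi(\sigma)=P.\end{cases}
\end{equation}
Among nonnegative fixed points, $|J|<1$ holds exactly for the gas and the liquid.

\subsection{The Interface}

\begin{lemma}\label{lem:limits}
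Let $S\ge0$ be a bounded, nondecreasing and nonconstant solution of (\ref{eq:fix}). Then $P_s<P<2$, $S(-\infty)=0$ and $S(+\infty)=\sigma_+(P)$.
\end{lemma}

\begin{proof}
The two limits are distinct fixed points of $\Phi_P$, so it suffices to show that $|J|<1$ at each of them. Let $\sigma$ be one limit, placed at $+\infty$ by a reflection if necessary. Then $z=|S-\sigma|$ is positive and decreases to $0$.

For every bounded nonincreasing function $u$,
\[
\int_Y^\infty(J*u-|J|u)\,dy=\int_0^\infty J(r)\Big(\int_{Y-r}^Yu-\int_Y^{Y+r}u\Big)dr .
\]
The right-hand side is positive unless $u$ is constant. Therefore
\begin{equation}\label{eq:liou}
J*u\le|J|u\ \text{ on some }[Y,\infty)\quad\Longrightarrow\quad u\text{ is constant}.
\end{equation}

By the mean value formula, $z(y)=\int\bar K(y,y')z(y')\,dy'$, where $\bar K>0$ and the translates of $\bar K$ towards $+\infty$ converge to $J(y-y')$. In particular $z(y-1)\le Cz(y)$ for large $y$. If $y_n\to\infty$, a subsequence of $z(y_n+\cdot)/z(y_n)$ thus converges to a positive nonincreasing $\zeta$, and $\zeta\ge J*\zeta$ by Fatou's lemma.

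Suppose that $|J|\ge1$. Applying (\ref{eq:liou}) to $\min(\zeta,N)$ for all $N$, we find $\zeta\equiv1$ and $|J|=1$. Hence $z(y+r)/z(y)\to1$ for each $r$, and $z(y')\le C_\eta e^{\eta|y-y'|}z(y)$ for all $y\ge0$ and $\eta>0$. Only two cases have $|J|=1$:
\begin{itemize}
\item $\sigma=0$ and $P=2$. Then $S=z$ and $\Phi_P''(0)=\alpha>0$.
\item $\sigma=\sigma_s$ and $P=P_s$. Then $S=\sigma_s-z$ and $\Phi_P''(\sigma_s)=-\sigma_s\Pi''(\sigma_s)/P<0$.
\end{itemize}
In both cases Taylor's formula and Lemma \ref{lem:S} (ii) give
\[
z-J*z=\big(\tfrac12|\Phi_P''(\sigma)|+o(1)\big)z^2>0\qquad\text{as }y\to\infty .
\]
This contradicts (\ref{eq:liou}).
\end{proof}

\begin{theorem}\label{th:front}
Let $\alpha\in(0,1)$ and $\gamma\ge0$. There is a planar state $f_*$ whose order parameter satisfies $S_*'>0$, and which converges exponentially to a gas $f^-$ as $y\to-\infty$ and to a liquid $f^+$ as $y\to+\infty$. With $P_*$ its pressure and $\sigma_\ell=\sigma_+(P_*)$, the two densities satisfy
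\[
\rho_g=P_*<2<\rho_s<\rho_\ell=\rho_g+\alpha\sigma_\ell .
\]
Any planar state which tends to an isotropic state of density less than $2$ at $-\infty$, and to a nematic state of density greater than $\rho_s$ at $+\infty$, is a translate of $f_*$. So is any planar state whose order parameter is nonnegative, nondecreasing and nonconstant.
\end{theorem}

\begin{proof}
\emph{Existence.} Put $\sigma_0=\sigma_s/2$, $s_0=\cS[\kappa(\sigma_0)\mathbf 1_{y>0}](0)>0$ and $N=\sigma_0/(s_0(1-\alpha))$. Consider the continuous nondecreasing functions $S:[-L,L]\to[0,N]$ with $S(0)=\sigma_0$, extended by $0$ on the left and by $N$ on the right. To such a function we associate
\[
P=\frac{\sigma_0}{\cS[\kappa(S)](0)}\in\Big[(1-\alpha)\sigma_0,\frac{\sigma_0}{s_0}\Big]
\]
and the restriction of $\cT_P(S)$ to $[-L,L]$. By Lemma \ref{lem:S} this is a compact map of a closed convex set into itself. Let $S_L$ be a fixed point. As $L\to\infty$, a subsequence converges locally uniformly to a nondecreasing solution $S\ge0$ of (\ref{eq:fix}) with $S(0)=\sigma_0$.

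Suppose that $S\equiv\sigma_0$. Then $|J|>1$ by (\ref{eq:mass}). For fixed $\ell$, the increment $\omega=S_L(\cdot+1)-S_L\ge0$ is positive on $[-\ell,\ell]$, where it satisfies
\begin{equation}\label{eq:super}
\omega(y)\ge(1-o(1))\int_{-\ell}^\ell J(y-y')\,\omega(y')\,dy' .
\end{equation}
For large $\ell$ this symmetric integral operator has a positive eigenfunction with eigenvalue larger than $1$. Testing (\ref{eq:super}) with it gives a contradiction. So $S$ is not constant, and Lemma \ref{lem:limits} applies. We call this solution $S_*$.

\emph{Uniqueness.} The states in the statement have pressure in $(P_s,2)$ and limits $0$ and $\sigma_+$, because $\Pi>2$ on $(-\infty,0)$. Let $S$ and $\tilde S$ be two of them, with pressures $P\ge\tilde P$. The inequalities $\sup S\le\Phi_P(\sup S)$ and $\inf S\ge\Phi_P(\inf S)$, together with strict monotonicity of $\cT_P$, give $0<S<\sigma_+(P)$. The same holds for $\tilde S$.

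Let $n(t)=\sup(\tilde S-S(\cdot+t))\ge0$. This function is continuous, is positive for very negative $t$, and tends to $0$ as $t\to\infty$. If $n=n(t)>0$, the supremum is attained at some $y_t$. Since $S(\cdot+t)\ge\cT_{\tilde P}(S(\cdot+t))\ge\cT_{\tilde P}(\tilde S-n)$, we have
\[
n\le\big[\cT_{\tilde P}(\tilde S)-\cT_{\tilde P}(\tilde S-n)\big](y_t).
\]
At both limits of $\tilde S$ we have $|J|<1$. So there are $\ell$ and $n_0>0$ such that $0<n(t)\le n_0$ forces $|y_t|\le\ell$. For large $t$ we have $S(\cdot+t)>\tilde S$ on $[-\ell,\ell]$, and thus $n(t)=0$. At $t_0=\sup\{t:n(t)>0\}$ we get $S(\cdot+t_0)\ge\tilde S$, with equality at some point of $[-\ell,\ell]$. Strict monotonicity gives $P=\tilde P$ and $S(\cdot+t_0)=\tilde S$.

\emph{Decay.} Let $\cK=D\cT_{P_*}(S_*)$. Then $S_*'=\cK S_*'>0$. Outside some interval $[-\ell,\ell]$ we have $\cK1\le\theta_0<1$. Therefore, for bounded $h$,
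\begin{equation}\label{eq:MP}
h\ge\cK h\text{ for }|y|>\ell\quad\text{and}\quad h\ge0\text{ for }|y|\le\ell\quad\Longrightarrow\quad h\ge0 .
\end{equation}
Taking $h=Ce^{-2\eta|y|}-S_*'$ with $\eta$ small gives $S_*'\le Ce^{-2\eta|y|}$. By (\ref{eq:weight}) and elliptic regularity, the same bound holds for $\partial_yf_*$ and its derivatives.
\end{proof}

The homogeneous transition at $\rho=2$ is continuous. Theorem \ref{th:front} shows that any amount of self-propulsion opens a coexistence gap around it. From now on we normalize $S_*(0)=\sigma_s/2$.

\begin{lemma}\label{lem:nondeg}
The map $(h,t)\mapsto(h-\cK h-tS_*,\,h(0))$ is invertible on $C_b(\R)\times\R$. Moreover $P_*$ and $f_*$ depend analytically on $\gamma\in[0,\infty)$, and so do the derivatives of $\partial_yf_*$ in exponentially weighted norms with a locally uniform rate.
\end{lemma}

\begin{proof}
Cutting off near $[-\ell,\ell]$ writes $\cK$ as a compact operator plus a contraction, so the map has index zero. Let $h-\cK h=tS_*$, where we may assume $t\ge0$. Choose the least $N$ such that $h+NS_*'\ge0$ on $[-\ell,\ell]$. By (\ref{eq:MP}) this function is nonnegative everywhere. Evaluating the equation at a point where it vanishes gives $t=0$ and $h=-NS_*'$. If $h(0)=0$, then $h=0$.

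The same argument works in the space of functions with limits at $\pm\infty$. The analytic implicit function theorem in this space, together with uniqueness, gives analyticity in $\gamma$. The decay of $S_*'$ is a contraction estimate in a weighted norm on $|y|>\ell$, so it persists for complex $\gamma$ near a real value. Local boundedness then gives analyticity in the weighted norms.
\end{proof}

\subsection{Bands}

\begin{definition}
A band of half-period $L$ is a planar state, even and $2L$-periodic in $y$, whose order parameter is nonnegative, nonconstant and nondecreasing on $[0,L]$. A sequence of bands $f_n$ is phase separated if there are $y_n$ such that
\[
y_n\to\infty,\qquad L_n-y_n\to\infty,\qquad\sup_{0\le y\le L_n,\ \phi}|f_n(y,\phi)-f_*(y-y_n,\phi)|\to0 .
\]
\end{definition}

\begin{theorem}\label{th:bands}
Let $L_n\to\infty$.

(i) For every $\bar\rho\in(\rho_g,\rho_\ell)$ there is a phase separated sequence of bands, defined for large $n$, with half-periods $L_n$ and mean density $\bar\rho$.

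(ii) Let $f_n$ be any bands with half-periods $L_n$ and mean density $\bar\rho$. After extraction, the rescaled densities $\rho_n(L_n\,\cdot)$ converge in $L^1(0,1)$. If the limit is not constant, then $\rho_g<\bar\rho<\rho_\ell$, the sequence is phase separated, and the lever rule holds:
\[
\frac{y_n}{L_n}\to\frac{\rho_\ell-\bar\rho}{\rho_\ell-\rho_g}.
\]
If $2<\bar\rho<\rho_s$, the limit is never constant.
\end{theorem}

\begin{proof}
Let $S$ be even and $2L$-periodic. On odd $2L$-periodic functions, $D\cT_P(S)$ is given by the Dirichlet problem in the rectangle $(0,L)\times(0,\pi)$. Its kernel on $(0,L)$ is therefore positive, is dominated by the full kernel, and is close to the latter far from $0$ and $L$. We call it the odd kernel.

(i) Let $S^0$ be the even $2L$-periodic function equal to $S_*(\cdot-y_0)$ on $[0,L]$. As $\min(y_0,L-y_0)\to\infty$, we have $S^0-\cT_{P_*}(S^0)\to0$ uniformly. On even periodic functions, the operator
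\begin{equation}\label{eq:border}
(h,t)\mapsto\big(h-D\cT_{P_*}(S^0)h-tS^0,\ h(y_0)\big)
\end{equation}
has index zero, and its inverse is bounded uniformly in this limit. Otherwise there would be pairs of norm one whose images tend to zero. Centered at $y_0$, a subsequence converges locally to an element of the kernel in Lemma \ref{lem:nondeg}, hence to zero. Away from $\pm y_0$ the kernel of $D\cT_{P_*}(S^0)$ has mass bounded away from $1$. So the convergence to zero is uniform, a contradiction.

The contraction principle now gives a solution $(S,P)=(S^0,P_*)+o(1)$ of (\ref{eq:fix}) with $S(y_0)=S_*(0)$, depending continuously on $y_0$. It is nonnegative because $P<2$. By Lemma \ref{lem:S} (i), $S'>0$ on any fixed neighborhood of $y_0$. The principle (\ref{eq:MP}) for the odd kernel then gives $S'\ge0$ on $[0,L]$. The mean density is $\rho_gy_0/L+\rho_\ell(1-y_0/L)+o(1)$, and it equals $\bar\rho$ for a suitable $y_0$.

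(ii) We have $(1-\alpha)\bar\rho\le P_n\le\bar\rho$, and $S_n$ is bounded. After extraction, $P_n\to P$ and $S_n(L_n\,\cdot)$ converges to a nondecreasing function. At its points of continuity in $(0,1)$, this function takes values in the finite set of fixed points of $\Phi_P$.

If it is not constant, it has a jump. Choose a level inside the jump which is not a fixed point, and center $S_n$ where it crosses this level. A limit of these translates satisfies the hypotheses of Lemma \ref{lem:limits}. So it is a translate of $S_*$, and $P=P_*$. Since $0\le S_n\le\sigma_+(P_n)$ and $S_n$ is monotone, the convergence is uniform on $[0,L_n]$. It passes to $f_n$ by (\ref{eq:weight}), and the lever rule follows by averaging.

If the limit is constant and $2<\bar\rho<\rho_s$, then $|J|>1$ by (\ref{eq:mass}). Using the odd kernel, we see that $\omega=S_n'(L_n/2+\cdot)$ satisfies (\ref{eq:super}), which is impossible.
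\end{proof}

\section{Transverse Instability}\label{sec:inst}

\subsection{Anchoring}

We linearize (\ref{eq:kin}) at a planar state $f$ and consider perturbations $u\cos kx+w\sin kx$, with $u(y,\phi)$ even and $w(y,\phi)$ odd in $\phi$. Setting $h=u+w$ and $\mathcal Jh=w-u$, we obtain $\partial_th=\cL_kh$, where
\[
\cL_kh=a\,h_{yy}+DQ(f)h+2\alpha k\sin\phi\,\mathcal Jh_y-k^2b\,h .
\]
Unless stated otherwise $f=f_*$. We write $\cL_k^\pm$ for the operators at $f^\pm$, and $\cC^\pm=DQ(f^\pm)$. Differentiating the stationary equation gives
\begin{equation}\label{eq:sym}
\cL_0\,\partial_yf_*=0,\qquad\cL_0\,\partial_\phi f_*=-\alpha\sin\phi\,\partial_y^2f_* .
\end{equation}
Let $H^2_\eta$ and $L^2_\eta$ be the spaces of functions $h(y,\phi)$ such that $\cosh(\eta y)h$ belongs to $H^2$ or $L^2$. We take $\eta>0$ so small that $f_*$ converges like $e^{-2\eta|y|}$ and the next lemma holds.

\begin{lemma}\label{lem:fred}
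For real $\xi\ne0$, the operators $\cC^\pm-a\xi^2$ are invertible. For small $\eta>0$, locally uniformly in $\gamma$, the operator $\cL_0:H^2_\eta\to L^2_\eta$ is Fredholm of index $-3$. Its restriction to functions odd in $\phi$ has index $-1$.
\end{lemma}

\begin{definition}
The interface is anchored if, for some such $\eta$, the operator of index zero
\begin{equation}\label{eq:O}
H^2_{\eta,\rm odd}\times\R\to L^2_{\eta,\rm odd},\qquad(w,\vartheta)\mapsto\cL_0(w+\vartheta\,\partial_\phi f_*)
\end{equation}
is invertible.
\end{definition}

In words, the mean direction of the liquid cannot be tilted to first order while the interface stays flat and stationary.

\begin{proposition}\label{prop:anch}
For every $\alpha\in(0,1)$, the interface is anchored for all $\gamma\in[0,\infty)$ outside a finite, possibly empty, set $\mathcal E_\alpha$.
\end{proposition}

Lemma \ref{lem:fred} and Proposition \ref{prop:anch} are proven in Sections \ref{app:fred} and \ref{app:anch}. No sign condition on the anchoring will be needed. The computations in \cite{Cai} suggest that its sign depends on the details of the interaction.

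\subsection{Instability of the Interface}

Let $m$, $d$, $A$ and $B$ be the quantities of (\ref{eq:AB}) for the liquid $f^+$. By Lemma \ref{lem:coef},
\[
\frac{dA}B=md+\frac{d\,(md-1)}{\Lambda+2-d}
\]
is larger than $1$ and decreases with $\Lambda\ge0$. Hence the equation
\begin{equation}\label{eq:disp}
\Lambda=2\,\frac{\sqrt{dA}-\sqrt B}{\sqrt{dA}+\sqrt B}
\end{equation}
has a unique nonnegative root $\Lambda_*$, and $0<\Lambda_*<2$.

\begin{theorem}\label{th:inst}
Let $\alpha\in(0,1)$ and $\gamma\notin\mathcal E_\alpha$. For all small $k>0$, the operator $\cL_k$ on $L^2$ has an isolated real eigenvalue
\[
\lambda(k)=\Lambda_*k^2+o(k^2)>0 ,
\]
with an eigenfunction which decays exponentially in $y$.
\end{theorem}

The proof is given in Section \ref{app:inst}. The result can be interpreted as follows. When the interface undulates, anchoring makes the mean direction follow it. Particles moving along these curved lines carry mass towards the crests, which therefore grow. Diffusion in the liquid returns part of this mass, and the inequality $md>1$ says that it never returns enough. The profile $f_*$ enters $\Lambda_*$ only through the coexistence pressure.

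\subsection{Instability of the Bands}

\begin{theorem}\label{th:bandinst}
Let $\alpha\in(0,1)$ and $\gamma\notin\mathcal E_\alpha$. There are $k_0,\lambda_0>0$, depending only on $\alpha$ and $\gamma$, with the following property. Let $f_n$ be any phase separated sequence of bands. For all large $n$ and all $L_x\ge2\pi/k_0$, consider (\ref{eq:kin}) on the torus with sides $L_x$ and $2L_n$. Then:

(i) The linearization at $f_n$ has at least $\lfloor k_0L_x/2\pi\rfloor$ eigenvalues, counted with multiplicity, with real part larger than $\lambda_0$.

(ii) There is a positive solution which depends on $x$, is defined for $t\le0$, and converges exponentially to $f_n$ as $t\to-\infty$. In particular $f_n$ is nonlinearly unstable, even modulo translations.
\end{theorem}

\begin{proof}
Choose $k_0$ so small that $\lambda(k)>2\lambda_0:=\Lambda_*k_0^2/2$ on $[k_0,2k_0]$. Let $k_n\to k$ in this interval, and let $\cL^{(n)}$ be the operator at $f_n$ with wave number $k_n$. Take a small circle centered at $\lambda(k)$, contained in $\{{\rm Re}\,\lambda>\lambda_0\}$ and in the resolvent set of $\cL_k$.

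Put $\ell_n=\min(y_n,L_n-y_n)/2$. On $[-\ell_n,L_n+\ell_n]$ the coefficients of $\cL^{(n)}$ are uniformly close to those of a translate of $\cL_k$. On the mirror interval they are close to those of its conjugate under $(y,\phi)\mapsto(-y,-\phi)$. Use a partition of unity subordinate to these two intervals, with derivatives $O(1/\ell_n)$. For $\lambda$ on the circle we obtain
\[
\|h\|_{H^2}\le C\|(\cL^{(n)}-\lambda)h\|_{L^2}+o(1)\|h\|_{H^2}.
\]
The index is zero, so the resolvents are uniformly bounded on the circle. If the disk contained no eigenvalue, they would obey the same bound at its center, by the maximum modulus principle. This is impossible for large $n$, because a cut-off of the eigenfunction of $\cL_k$ is an approximate eigenfunction of $\cL^{(n)}$.

By compactness, for large $n$ every $k\in[k_0,2k_0]$ carries an eigenvalue with real part larger than $\lambda_0$. Counting the multiples of $2\pi/L_x$ in this interval gives (i).

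Equation (\ref{eq:kin}) is semilinear and uniformly parabolic on a three-dimensional torus, and its nonlinearity is smooth from $H^{7/4}$ to $L^2$. The solutions converging exponentially to $f_n$ as $t\to-\infty$ therefore include a local manifold tangent to the unstable spectral subspace \cite[Ch.~5]{Henry}. This subspace contains functions which depend on $x$. Since $H^{7/4}\subset L^\infty$, nearby solutions are positive. This proves (ii).
\end{proof}

Combining this with Theorem \ref{th:bands} (ii), we see that for $2<\bar\rho<\rho_s$ \emph{every} band of mean density $\bar\rho$ and large enough period is unstable.

\section{Finite Reversal Frequency}\label{sec:rev}

Organisms such as myxobacteria reverse at a finite rate. We now transfer the bands and their instability to equation (\ref{eq:full}).

\begin{proposition}
In the setting of Theorem \ref{th:bandinst}, fix $n$ large and $k\in[k_0,2k_0]$. For small $\e$, equation (\ref{eq:full}) has a positive stationary solution $F^\e(y,\theta)$ of period $2L_n$, with $F^\e\to f_n$ in $L^2$ as $\e\to0$. The linearization at $F^\e$ has an eigenvalue with wave number $k$ and real part larger than $\lambda_0$.
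\end{proposition}

\begin{proof}
We work on the torus in $(y,\theta)$, with $\nabla=(ik,\partial_y)$ and $F_\pm=(F\pm F(\theta+\pi))/2$. Let $F=\cG_\e r$ solve
\[
F+\frac{\sqrt{2\alpha}}\e\,v\cdot\nabla F-(1-\alpha)\Delta F-\partial_\phi^2F+\frac{F_-}{\e^2}=r .
\]
The transport term is skew-adjoint, so $\|F\|_{H^1}+\e^{-1}\|F_-\|_{L^2}\le C\|r\|_{H^{-1}}$. The antisymmetric part of the equation shows that $F_-/\e+\sqrt{2\alpha}\,v\cdot\nabla F_+\to0$ weakly. The symmetric part then shows that $\cG_\e r$ converges weakly in $H^1$ to
\[
\cG_0r=\big(1-2\alpha(v\cdot\nabla)^2-(1-\alpha)\Delta-\partial_\phi^2\big)^{-1}r_+ .
\]
Here $2\alpha(v\cdot\nabla)^2+(1-\alpha)\Delta$ is the spatial operator of (\ref{eq:kin}). By compact embeddings, $\cG_\e\to\cG_0$ in norm from $H^{-1/2}$ to $H^{1/2}$. These operators commute with $\partial_y$. So they are compact, and converge in norm, from $H^1_yH^{-1/2}_\theta$ to $\mathcal X=H^1_yH^{1/2}_\theta$. The map $\mathcal F(F)=F+Q(F)-\partial_\phi^2F$ is smooth in the opposite direction.

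Stationary states solve $F-\cG_\e\mathcal F(F)=0$ with wave number $0$, and the left-hand side always has zero mean. We restrict to functions invariant under $\theta\mapsto\pi-\theta$ and $(y,\theta)\mapsto(-y,-\theta)$, and prescribe $S(y_n)$. The derivative at $\e=0$, $F=f_n$ then has index zero. It is injective by (\ref{eq:linred}) and the uniform invertibility of (\ref{eq:border}). The implicit function theorem gives $F^\e\to f_n$ in $\mathcal X$. This function has positive mass and solves a linear, uniformly elliptic Fokker-Planck equation on a torus, so it is positive.

The eigenvalues at wave number $k$ are the points where $I-\cG_\e(D\mathcal F(F^\e)-\lambda)$ is not invertible. These analytic Fredholm families converge in norm, locally uniformly in $\lambda$. The operator version of Rouch\'e's theorem \cite{GS} concludes the proof.
\end{proof}

\section{Conclusion}

For a kinetic model of reversing, nematically aligning particles, we have shown that order sets in through phase coexistence and that wide bands are unstable. The coexistence pressure is selected by a comparison principle, in the absence of any variational structure.

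Several questions remain open. Uniqueness has been proven among states which are even in $\phi$. We have not determined the finite set $\mathcal E_\alpha$, and in particular we do not know whether it contains $\gamma=0$. The reversal frequency required in Section \ref{sec:rev} may depend on the period of the band, and rare reversals are not covered. Finally, the chaotic motion which follows the instability in simulations is beyond the present methods.

\section{Appendix: proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:fred}}\label{app:fred}

The operator $\cC^\pm-a\xi^2$ has index zero and preserves parity. An even element $u$ of its kernel has $\av{au}=0$. Applying (\ref{eq:linred}) to $u\cos\xi y$ gives $(1-\hat J(\xi))\av{u\cos\phi}=0$. Since $|\hat J|\le|J|<1$, we get $u=0$.

Write an odd element as $w=f^\pm(\tau\sin\phi+r)$, with $\tau=\av{w\sin\phi}/T\ge0$. By (\ref{eq:C}),
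\[
(H+a\xi^2)r=-\tau\xi^2a\sin\phi .
\]
If $\tau>0$, then $r<0$ on $(0,\pi)$. This gives $T\tau<\tau\av{f^\pm\sin^2\phi}\le T\tau$, which is absurd. So $\tau=0$ and $w=0$.

Consider now the pencil $\cC^\pm+az^2$. Near $z=0$, its reduction to the kernels found in Section \ref{sub:gci} is $z^2+O(z^4)$ in the gas and $z^2\,{\rm diag}(1,d)+O(z^4)$ in the liquid. For large $|{\rm Im}\,z|$ it is invertible by ellipticity. Thus, for small $\eta$, its only singular point in $|{\rm Re}\,z|\le\eta$ is $z=0$, with multiplicity $2\dim\ker\cC^\pm$. By the Fourier-Laplace transform, $\cL_0^\pm:H^2_\eta\to L^2_\eta$ is injective, with closed range of codimension $2\dim\ker\cC^\pm$.

Let $\check\cL_0$ be the conjugate of $\cL_0$ under $(y,\phi)\mapsto(-y,-\phi)$. Let $\mathcal R(y)$ be a smooth family of plane rotations, of angle $0$ for $y\le0$ and $\pi/2$ for $y\ge1$. The difference
\[
\mathcal R^{-1}(\cL_0\oplus\check\cL_0)\mathcal R-\cL_0^-\oplus\cL_0^+
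\]
is of lower order, with coefficients vanishing at infinity, so it is compact. Hence $\cL_0$ is Fredholm and $2\,{\rm ind}\,\cL_0=-2-4$. On odd functions the same argument gives $2\,{\rm ind}=0-2$. \qed

\subsection{Proof of Proposition \ref{prop:anch}}\label{app:anch}

Fix $\alpha$. We show that for large $\gamma$, say $\gamma\ge\gamma_1$, the equation $\cL_0w=0$ has no nonzero bounded solution odd in $\phi$. The operator (\ref{eq:O}) is then invertible for these $\gamma$. On $[0,\gamma_1]$, with a common $\eta$, it is an analytic Fredholm family by Lemma \ref{lem:nondeg} and (\ref{eq:sym}). So it fails to be invertible at only finitely many points.

Suppose that such a solution $w$ exists along a sequence $\delta=\gamma^{-1/2}\to0$.

\subsubsection{Reduction to ordinary differential equations}

From $2T(\sigma_\ell)-\alpha\sigma_\ell\le P_*<2$ we get $\sigma_\ell<4\alpha/(4\gamma-\alpha^2)$, and $P_*=2-\delta^2\beta$ with $\beta$ bounded. By (\ref{eq:weight}) and elliptic regularity, $f_*=P_*+\delta u$, where $u=O(\delta)$ with its derivatives and $\av{au}=0$. Put $n=\av{u\cos\phi}$ and $\tau=\av{w\sin\phi}$, so that $T=\sqrt{1+n^2}$. Then
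\begin{align*}
au_{yy}+u_{\phi\phi}+T^{-1}n\,\partial_\phi\big[(P_*+\delta u)\sin\phi\big]&=0,\\
aw_{yy}+w_{\phi\phi}+T^{-1}\partial_\phi\big[\delta n\,w\sin\phi-\tau(P_*+\delta u)\cos\phi\big]&=0 .
\end{align*}
This system is semilinear, reversible in $y$, and smooth in the parameters $(\delta,P_*)$ near $(0,2)$. At that point its linear part is $\partial_y^2+a^{-1}DQ(2)$. The operator $a^{-1}DQ(2)$ is self-adjoint and nonpositive in $L^2(a\,d\phi)$, with compact resolvent. Under the constraint $\av{au}=0$, its kernel is spanned by $\cos\phi+\alpha/2$ and $\sin\phi$.

The reversible center manifold theorem with parameters \cite[Ch.~2]{HI} therefore applies. All small bounded solutions are $C^j$ functions, for any fixed $j$, of the parameters and of $(X,X',W,W')$, where
\[
X=\av{au\cos\phi},\qquad W=\av{aw\sin\phi}.
\]
We apply this to $(u,tw)$ and let $t\to0$. It follows that $u$ depends only on $(X,X')$ and that $w$ is linear in $(W,W')$. With $\mu=1-\alpha^2/2$,
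\begin{align*}
u&=\frac{2X}\mu\Big(\cos\phi+\frac\alpha2\Big)+O\big(\delta(|X|+|X'|)\big),\\
w&=2W\sin\phi+O\big(\delta(|W|+|W'|)\big).
\end{align*}
Testing the system with $\cos\phi$ and $\sin\phi$ gives the exact relations
\begin{align*}
X''&=n\big(1-T^{-1}\av{(P_*+\delta u)\sin^2\phi}\big),\\
W''&=\tau\big(1-T^{-1}\av{(P_*+\delta u)\cos^2\phi}\big)+\delta nT^{-1}\av{w\sin\phi\cos\phi}.
\end{align*}
In particular $X=O(\delta)$ and $X''=O(\delta^3)$, so $X'=O(\delta^2)$. We set $Y=\delta y$ and $X=\delta\mu\,r(Y)$, so that $S_*=\delta^2(r+O(\delta))$. With primes now denoting derivatives in $Y$,
\begin{equation}\label{eq:ode}
\mu r''+U(r)r=O(\delta),\qquad W''+U(r)W=O(\delta)W+O(\delta)W',
\end{equation}
where $U(r)=\frac12(-\beta+\alpha r-r^2)$. Each $O(\delta)$ is a function of $(r,r')$, of that size in $C^1$ on bounded sets.

\subsubsection{Passage to the limit}

After extraction, $\beta$ converges. Since $R(\delta^2r)=2+\delta^2r^2+O(\delta^4)$, the ratio $\sigma_\ell/\delta^2$ tends to the root $r_+\ge\alpha/2$ of the limiting $U$. Translate so that $r(0)$ is a fixed number in $(0,\alpha/2)$ at which $U\ne0$.

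A subsequence of $r$ converges to a bounded, nonnegative, nondecreasing and nonconstant solution $r_0$ of $\mu r_0''+U(r_0)r_0=0$. By conservation of energy, $U$ changes sign strictly between its limits. So these limits are $0$ and $r_+$, with $U(0)<0$ and $U'(r_+)<0$, and both are saddles. By monotonicity of $S_*$ the convergence is uniform on $\R$. Consequently $(r,r')$ approaches the liquid equilibrium at an exponential rate which is uniform in $\delta$.

At that equilibrium, the coefficient of $W$ in the second equation of (\ref{eq:ode}) vanishes exactly, because $\partial_\phi f^+$ gives a constant solution. The coefficient of $W'$ vanishes by reversibility. Both coefficients are therefore uniformly exponentially small as $Y\to+\infty$. By the associated Volterra equation, the nonzero bounded solution $W$ has a nonzero limit, which we normalize to $1$. It then converges locally to the solution of
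\[
W_0''+U(r_0)W_0=0,\qquad W_0(+\infty)=1,\quad W_0'(+\infty)=0 .
\]
Near $-\infty$ we have $U<0$, and the maximum principle bounds $W$ uniformly there. So $W_0$ is bounded, and thus decays exponentially at $-\infty$. We multiply its equation by $W_0$, use $U(r_0)=-\mu r_0''/r_0$, and integrate by parts:
\[
0=\int W_0'^2+\mu\int\frac{r_0''}{r_0}W_0^2=(1-\mu)\int W_0'^2+\mu\int\Big(W_0'-\frac{r_0'}{r_0}W_0\Big)^2 .
\]
Since $0<\mu<1$ and $W_0$ is not constant, this is a contradiction. \qed

\subsection{Proof of Theorem \ref{th:inst}}\label{app:inst}

We write $\lambda=\Lambda k^2$ with $\Lambda\in[0,2]$, and $\sigma=\sigma_\ell$. All limits below are uniform in $\Lambda$.

\subsubsection{The far field}

On functions $e^{kzy}h(\phi)$, the operator $\cL_k^+-\lambda$ acts as $\cC^++k^2\mathcal B(z)$, with
\[
\mathcal B(z)=az^2-\Lambda-b+2\alpha z\sin\phi\,\mathcal J .
\]
We apply $\mathcal B(z)$ to $e_1,e_2$ and test with $1,\chi$. Using $b=2-a$, $\av{ae_1}=1$ and $\av{e_2\sin\phi}=\sigma$, we find the matrix
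\[
N_0(z)=\begin{pmatrix}z^2-A&2\alpha\sigma z\\-2\alpha gz&dz^2-B\end{pmatrix},\qquad\det N_0(i\xi)=\cD(\xi).
\]
By Lemma \ref{lem:coef}, the even quartic $\det N_0$ has exactly two roots with negative real part. Let $\Gamma$ be a contour in the open left half-plane, symmetric about the real axis, which encloses them for all $\Lambda\in[0,2]$.

For bounded $z$ and small $k$, the Lyapunov-Schmidt reduction gives a row of functions $\mathbf e(z,k)=(e_1,e_2)+O(k^2)$ and a matrix $N(z,k)=N_0(z)+O(k^2)$, both analytic, such that
\[
(\cC^++k^2\mathcal B(z))\,\mathbf e(z,k)=k^2\,(e_1/m,\,e_2)\,N(z,k).
\]
By Cauchy's theorem, the two real components of
\[
Z^+(y)=\frac1{2\pi i}\oint_\Gamma e^{kzy}\,\mathbf e(z,k)N(z,k)^{-1}dz
\]
solve $(\cL_k^+-\lambda)Z^+=0$. They are $O(e^{-c_0ky})$ for $y\ge0$, with $c_0>0$. As $k\to0$, $Z^+(Y/k)\to(e_1,e_2)\,\Xi(Y)$, where, after deforming the contour,
\begin{equation}\label{eq:Xi}
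\Xi(Y)=-\frac1{2\pi}\int_\R\frac{e^{i\xi Y}}{\cD(\xi)}\begin{pmatrix}d\xi^2+B&2i\alpha\sigma\xi\\-2i\alpha g\xi&\xi^2+A\end{pmatrix}d\xi,\qquad Y\ge0 .
\end{equation}
The matrix $\Xi(0)$ is diagonal and invertible. So at $k=0$ the components of $Z^+$ form a basis of $\ker\cC^+$. In the gas the reduced symbol is $z^2-\Lambda-1$. The same construction gives one solution $Z^-$, which is $O(e^{-c_0k|y|})$ for $y\le0$ and is a nonzero constant at $k=0$.

\subsubsection{The core}

Let $\omega_\pm$ be cut-off functions supported in $\pm y\ge1$ and equal to $1$ for $\pm y\ge2$. Fix $\zeta\in C_c^\infty(\R)$ with $\int\zeta=1$. For $h\in H^2_\eta$, $p_-\in\R$, $p_+\in\R^2$ and $E\in\R$, we set
\[
\Psi=h+\omega_-Z^-p_-+\omega_+Z^+p_+
\]
and consider the map
\begin{equation}\label{eq:core}
(h,p_-,p_+,E)\mapsto\big((\cL_k-\lambda)\Psi-E\zeta,\ \av{\Psi\cos\phi}(0)\big)\in L^2_\eta\times\R .
\end{equation}
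It is bounded and depends continuously on $\Lambda$ and $k\ge0$, because $Z^\pm$ solve the limiting equations and the coefficients converge like $e^{-2\eta|y|}$.

At $k=0$ its index is $-3+4-1=0$, by Lemma \ref{lem:fred}. It is also injective. Indeed, for an element of the kernel, integration in $(y,\phi)$ gives $E=0$. The even part of $\Psi$ then vanishes by (\ref{eq:linred}) and Lemma \ref{lem:nondeg}, and the odd part vanishes by anchoring. Hence (\ref{eq:core}) is invertible for small $k$.

We can thus find $\Psi$ and $E=E(\Lambda,k)$, with $(h,p_\pm,E)$ continuous in $(\Lambda,k)$, such that $\av{\Psi\cos\phi}(0)=0$ and
\begin{equation}\label{eq:Psi}
(\cL_k-\lambda)\Psi-E\zeta=k(\Lambda+b)\,\partial_yf_*+2\alpha\sin\phi\,\partial_y^2f_* .
\end{equation}
By (\ref{eq:sym}),
\begin{equation}\label{eq:eig}
(\cL_k-\lambda)(\partial_yf_*+k\Psi)=kE\zeta .
\end{equation}
For $k>0$ the function $\partial_yf_*+k\Psi$ decays exponentially, and it is nonzero since $S_*'(0)>0$. So every zero of $E$ gives an eigenvalue.

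At $k=0$, formula (\ref{eq:sym}) shows that the solution of (\ref{eq:Psi}) is $\Psi=-2\partial_\phi f_*$ and $E=0$. In that case $p_-=0$ and $\Xi(0)p_+=(0,2)^T$.

\subsubsection{The mass balance}

For $k>0$ we integrate (\ref{eq:Psi}) in $(y,\phi)$. Since $\av{(\Lambda+b)f_*}=(\Lambda+2)\rho-P_*$ and $\rho_\ell-\rho_g=\alpha\sigma$,
\[
-\frac Ek=(\Lambda+2)\alpha\sigma+k\int_\R\av{(\Lambda+b)\Psi}\,dy .
\]
As $k\to0$, the contributions of $h$ and of the gas to the last term vanish. Writing $(p,\vartheta)^T=\Xi(Y)p_+$, with $p_+$ taken at $k=0$, we obtain
\[
-\frac Ek\longrightarrow(\Lambda+2)\alpha\sigma+A\int_0^\infty p\,dY .
\]
The first row of $N_0$ gives $p''-Ap+2\alpha\sigma\vartheta'=0$. Since $\vartheta(0)=2$,
\[
A\int_0^\infty p\,dY=-p'(0)-4\alpha\sigma .
\]
The vector $(p,\vartheta)^T$ is a multiple of the second column of (\ref{eq:Xi}). The substitution $\xi\mapsto\sqrt{AB/d}\,/\xi$ shows that $\int\xi^2/\cD=\sqrt{AB/d}\int1/\cD$. Therefore
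\[
p'(0)=-4\alpha\sigma\,\frac{\int\xi^2/\cD}{\int(\xi^2+A)/\cD}=-4\alpha\sigma\,\frac{\sqrt B}{\sqrt{dA}+\sqrt B}.
\]
Altogether,
\[
-\frac{E(\Lambda,k)}{k}\longrightarrow\alpha\sigma\Big(\Lambda-2\,\frac{\sqrt{dA}-\sqrt B}{\sqrt{dA}+\sqrt B}\Big).
\]
The limit is strictly increasing in $\Lambda$, and by (\ref{eq:disp}) it vanishes at $\Lambda_*\in(0,2)$. So $E(\cdot,k)$ has a zero $\Lambda_*+o(1)$, and $E(0,k)\ne0$.

\subsubsection{The eigenvalue is isolated}

For small $k>0$ and $\lambda\in[0,2k^2]$, the Fourier symbol of $\cL_k^\pm-\lambda$ is invertible at every real frequency $\xi$. Away from $\xi=0$ this follows from Lemma \ref{lem:fred} by perturbation. For small $\xi$, the reduced matrix in the liquid is $k^2N_0(i\xi/k)+O((k^2+\xi^2)^2)$. By Lemma \ref{lem:coef}, the modulus of its determinant is at least a constant times $(k^2+\xi^2)^2$. The gas is treated in the same way.

The rotation argument of Section \ref{app:fred} now shows that $\cL_k-\lambda:H^2\to L^2$ is Fredholm of index zero. At $\lambda=0$ its range contains $\zeta$, by (\ref{eq:eig}). It then contains the dense subspace $L^2_\eta$, because (\ref{eq:core}) is onto. So $\cL_k$ is invertible. By the analytic Fredholm theorem, its spectrum near $[0,2k^2]$ consists of isolated eigenvalues. \qed

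\end{document}
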